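\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\title[Pressures and regular vectors in horospheres]{Pressures for rank one geodesic flows\\ and regular vectors in horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the classical notions of pressure for the geodesic flow of a compact rank one manifold, in any dimension and for potentials that are merely continuous. The largest critical exponent of the weighted Poincar\'e series always equals the topological pressure. All pressures coincide if the potential is constant on the higher rank set. They coincide for every potential if regular vectors are dense in each horosphere, as happens for real analytic metrics. When the fundamental group is Gromov hyperbolic, this density condition is also necessary, and it is equivalent to the density of ergodic measures.
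\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the thermodynamic formalism of the geodesic flow $(g^t)$ on the unit tangent bundle of a smooth compact connected manifold $M=X/\Gamma$ of nonpositive curvature, with universal cover $X$. The \emph{rank} of a vector is the dimension of the space of parallel Jacobi fields along its geodesic. The vectors of rank one form the open \emph{regular set} $\cR$, whose complement is the \emph{higher rank set} $\cH$. We assume that $M$ has \emph{rank one}, that is, $\cR\ne\emptyset$.

Let $\cM$ be the set of invariant probability measures. The \emph{variational pressure} of a continuous \emph{potential} $\varphi\colon T^1M\to\bR$ is
\[
 P_\cM(\varphi)=\sup_{\mu\in\cM}\Big(h(\mu)+\int\varphi\,d\mu\Big),
\]
and a measure attaining the supremum is an \emph{equilibrium state}. By the variational principle, $P_\cM(\varphi)$ is the topological pressure $P_{top}(\varphi)$. In negative curvature the same number is obtained by counting closed geodesics or points of a $\Gamma$-orbit, see \cite{PPS}. We want to know when this remains true in rank one.

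The quantities to be compared are the following (see Section~\ref{sec:pressure}). The \emph{Gurevich pressure} $P_{Gur}(\varphi)$ is the weighted growth rate of primitive periodic orbits, and $P_{Gur,\cR}(\varphi)$ is that of the regular ones. The \emph{critical exponent} $\delta_{\Gamma,\varphi,x}$ is the weighted growth rate of the orbit $\Gamma x$, and $\delta_{\Gamma,\varphi}=\sup_{x\in X}\delta_{\Gamma,\varphi,x}$. We write $P_{\cM(\cR)}(\varphi)$ for the supremum of $h(\mu)+\int\varphi\,d\mu$ over the set $\cM(\cR)$ of invariant measures with $\mu(\cR)=1$. Finally, $P_{hyp}(\varphi)$ is the supremum of the pressures $P_{top}(\varphi,\Lambda)$ of the compact invariant sets $\Lambda\subset\cR$.

The zero potential was treated by Knieper \cite{Kni}. Gelfert and Schapira \cite[Theorem 1.1]{GS} proved that every continuous potential satisfies
\begin{equation}\label{eq:GS}
 P_{Gur,\cR}(\varphi)\le P_{Gur}(\varphi)\le\delta_{\Gamma,\varphi}\le P_{top}(\varphi)=P_\cM(\varphi).
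\end{equation}
Using the basic sets of Burns and Gelfert \cite{BG}, they obtained equality throughout when $M$ is a surface and $\varphi$ is H\"older continuous and constant on $\cH$ (see also \cite{Am}). They also showed that equality can fail on a surface with a flat cylinder. In higher dimension, Burns, Climenhaga, Fisher and Thompson \cite{BCFT} proved $P_{Gur,\cR}(\varphi)=P_{top}(\varphi)$ for H\"older potentials and for multiples of the geometric potential, under the \emph{pressure gap} condition $P_{top}(\varphi,\cH)<P_{top}(\varphi)$. They established this gap for potentials that are locally constant near $\cH$. Wu \cite{Wu} identified the critical exponent with the pressure for H\"older potentials with a gap. These higher dimensional results do not apply when an equilibrium state is carried by $\cH$.

We assume neither a gap nor any regularity beyond continuity. For $y\in X$ and $\xi\in\partial X$, let $V(y,\xi)$ be the unit vector at $y$ pointing to $\xi$. Consider the \emph{density condition}
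\begin{equation}\label{eq:D}\tag{D}
 \text{for every $\xi\in\partial X$, the set $\{y\in X\colon V(y,\xi)\in\cR\}$ is dense in $X$.}
\end{equation}
Equivalently, regular vectors are dense among the normal vectors of each horosphere. Call $\varphi$ \emph{balanced} if, whenever $v,w\in T^1X$ generate parallel geodesics,
\[
 \lim_{T\to\infty}\frac1T\int_0^T\big(\varphi(g^tv)-\varphi(g^tw)\big)\,dt=0 .
\]
Parallel vectors on different orbits belong to $\cH$, so a potential that is constant on $\cH$ is balanced.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth compact rank one manifold and let $\varphi\colon T^1M\to\bR$ be continuous. Then
\begin{equation}\label{eq:chain}
\begin{split}
 P_{hyp}(\varphi)=P_{\cM(\cR)}(\varphi)&\le P_{Gur,\cR}(\varphi)\le P_{Gur}(\varphi)\\
 &\le\delta_{\Gamma,\varphi}=P_{top}(\varphi)=P_\cM(\varphi).
\end{split}
\end{equation}
Suppose moreover that one of the following holds.
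\begin{enumerate}
\item[(a)] The manifold satisfies \eqref{eq:D}. This is the case if the metric is real analytic, or more generally if every flat strip of $X$ lies in a flat plane. It is also the case if the union of the flat strips has empty interior in $X$.
\item[(b)] The potential is balanced, for instance constant on $\cH$.
\end{enumerate}
Then all the quantities in \eqref{eq:chain} coincide, they equal $\delta_{\Gamma,\varphi,x}$ for every $x\in X$, and the upper limits defining $P_{Gur,\cR}$, $P_{Gur}$ and $\delta_{\Gamma,\varphi,x}$ are limits.
\end{theorem}

Case (b) removes the restrictions on dimension and regularity from the equalities of \cite{GS}, with compact invariant subsets of $\cR$ in the role of the basic sets. In case (a) nothing at all is required of the potential. Note also that the terms of \eqref{eq:chain} coincide for every continuous potential with a pressure gap, since the gap forces $P_{\cM(\cR)}(\varphi)=P_\cM(\varphi)$.

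Our second result shows that \eqref{eq:D} is the exact condition when $X$ contains no flat plane, that is, when $\Gamma$ is Gromov hyperbolic.

\begin{theorem}\label{thm:converse}
For a smooth compact rank one manifold, consider the following properties.
\begin{enumerate}
\item Condition \eqref{eq:D} holds.
\item The quantities in \eqref{eq:chain} coincide for every continuous potential.
\item $P_{Gur,\cR}(\varphi)=P_{top}(\varphi)$ for every smooth potential.
\item The measures carried by regular periodic orbits are dense in $\cM$.
\item The ergodic measures are dense in $\cM$.
\end{enumerate}
Each property implies the next one. If $X$ contains no flat plane, all five are equivalent.
\end{theorem}

On a surface, \eqref{eq:D} means that there is no flat strip, and the equivalence of (1) and (5) is due to Coud\`ene and Schapira \cite{CS1,CS2}. They raised the question of what happens in higher dimension in the presence of flat strips. We do not know whether (5), or even (2), implies (1) when $X$ contains flat planes. Nor do we know whether the first inequality in \eqref{eq:chain} can be strict.

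Several ingredients come from earlier work. Pushing the ends of an orbit segment along stable and unstable leaves into $\cR$ is the device used in \cite[Section 8]{BCFT} to prove the pressure gap. Our accessible measures are a variant of the measures on \emph{weakly regular} vectors of Mella \cite{Me}, who approximated them by periodic measures in the weak$*$ topology; here we also have to recover their entropy. For analytic metrics, \eqref{eq:D} is essentially due to Reinold \cite[Proposition 4.5]{Re}, who showed that otherwise a whole horosphere has higher rank. We prove a version for smooth metrics, which is needed for Theorem~\ref{thm:converse}. The proof of that theorem also adapts the idea of Cao and Xavier, presented in \cite[Section 3]{CS2}, that two strips crossing at a small angle produce a wider one.

Section~\ref{sec:geometry} contains the geometric tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pressure}. Section~\ref{sec:equilibrium} deals with equilibrium states and periodic measures, and Section~\ref{sec:necessity} completes the proof of Theorem~\ref{thm:converse}.

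\section{Geometric preliminaries}\label{sec:geometry}

Our general reference is \cite{Bal95}. We identify sets and functions on $T^1M$ with their $\Gamma$-invariant lifts to $T^1X$; compactness of such a set refers to the quotient. We write $\pi$ for the footpoint projection and $d$ for both the Riemannian and the Sasaki distance.

\subsection{Geodesics and parallel sets}

A vector $v\in T^1X$ generates a geodesic $c_v$ with endpoints $v^\pm\in\partial X$. We denote by $\angle(v,z)$ the angle between $v$ and the geodesic from $\pi v$ to $z\in X\cup\partial X$. We use freely that the distance between two geodesics is a convex function of time, and that
\begin{equation}\label{eq:angle}
 \sin\angle(v,q)\le R/d(\pi v,q)\quad\text{if the ray of $v$ passes within $R$ of $q$;}
\end{equation}
this angle is acute if $R<d(\pi v,q)$.

Two vectors are \emph{parallel} if $d(c_v(t),c_w(t))$ is bounded on $\bR$. The union $F(v)$ of the geodesics parallel to $c_v$ is closed and convex. It splits isometrically as $\bR\times C(v)$, where the \emph{cross-section} $C(v)$ is its intersection with the horosphere through $\pi v$ centred at $v^+$. The dimension of $F(v)$ is at most the rank of $v$.

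For a closed convex set $C\subset X$ of dimension $k$, the symbols $\inte C$ and $\partial C$ denote the relative interior and boundary. We recall from \cite[Section 1]{CG} that $\inte C$ is a totally geodesic $k$-dimensional submanifold. A segment from a point of $\inte C$ to a point of $C$ lies in $\inte C$, except possibly for its endpoint. For $q\in C$, the set $\exp_q^{-1}C$ spans a $k$-dimensional subspace, and it lies in a half of this subspace if and only if $q\in\partial C$.

We write $C_j\to C$ if $d(q,C_j)\to d(q,C)$ for every $q\in X$. Passing to the limit in the half-spaces gives:
\begin{equation}\label{eq:boundary}
 \text{if $C_j\to C$, $\dim C_j=\dim C$, $q_j\in\partial C_j$ and $q_j\to q$, then $q\in\partial C$.}
\end{equation}

Let $\int_a^b\varphi$ denote the integral of $\varphi$ along the unit tangent vectors of the segment $[a,b]$.

\begin{lemma}\label{lem:integrals}
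Let $\eta>0$, and consider the inequality
\begin{equation}\label{eq:integrals}
 \Big|\int_a^b\varphi-\int_{a'}^{b'}\varphi\Big|\le\eta\,d(a,b)\qquad\text{for } d(a,a')\le R,\ d(b,b')\le R .
\end{equation}
\begin{enumerate}
\item If $R$ is small enough, it holds whenever $d(a,b)\ge1$.
\item If $\varphi$ is balanced, then for every $R$ it holds whenever $d(a,b)$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from convexity and the uniform continuity of $\varphi$. Suppose that the second fails along segments with $T_j=d(a_j,b_j)\to\infty$. Let $v_j,w_j$ be the initial vectors of $[a_j,b_j]$ and $[a_j',b_j']$. For $0\le t\le T_j$, the pair $(g^tv_j,g^tw_j)$ stays in the compact space
\[
 \{(v,w)\colon d(\pi v,\pi w)\le3R\}/\Gamma .
\]
A subsequence of the empirical measures of these orbit segments converges to a probability measure $m$ on this space. It is invariant under the diagonal flow and satisfies $|\int(\varphi(v)-\varphi(w))\,dm|\ge\eta$. By invariance, $m$-almost every pair is parallel. Averaging in time and using dominated convergence, we find that the integral is zero, a contradiction.
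\end{proof}

\subsection{Regular vectors and periodic orbits}

We need three known facts.

\begin{enumerate}
\item[(R1)] If $u\in\cR$, $y_j\to u^-$ and $z_j\to u^+$, then the segments $[y_j,z_j]$ converge to $c_u$ \cite[Lemma III.3.1]{Bal95}.
\item[(R2)] The flow is topologically mixing, and for each $\xi$ the vectors $V(y,\xi)$, $y\in X$, project to a dense subset of $T^1M$ \cite[Theorems 3.5 and 3.7]{Bal82}. The topological entropy $h$ is positive.
\item[(R3)] If $v\in\cR$ is forward recurrent in $T^1M$ and $w^+=v^+$, then $w\in\cR$, and $d(c_w(t+s),c_v(t))\to0$ as $t\to\infty$ for some $s\in\bR$ \cite[Proposition 4.1]{Kni}.
\end{enumerate}
To see (R3), let $\gamma_jg^{t_j}v\to v$. Any limit of $\gamma_jg^{t_j}w$ is parallel to $v$, hence lies on its orbit. By (R3) and Poincar\'e recurrence, every point of $X$ is the footpoint of a regular vector.

A pair $(u,u')$ of vectors of $T^1X$ is \emph{$\theta$-aligned} if $\angle(u,\pi u')\le\theta$ and $\angle(-u',\pi u)\le\theta$. Its \emph{length} is $d(\pi u,\pi u')$.

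\begin{lemma}\label{lem:connect}
For each $\theta>0$ there is $\tau>0$ with the following property. For all $u,u'\in T^1X$ and $t\ge\tau$, there is $\gamma\in\Gamma$ such that $(u,\gamma u')$ is $\theta$-aligned and has length within $\theta$ of $t$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By mixing and compactness, for all large $t$ any two $\delta$-balls of $T^1M$ are joined by an orbit segment of length $t$. Lift such a segment and move its ends to $\pi u$ and $\gamma\pi u'$. For small $\delta$ this changes its length and its end directions arbitrarily little, uniformly in $t\ge1$.
\end{proof}

The next lemma is our shadowing and closing lemma.

\begin{lemma}\label{lem:chain}
Let $K\subset\cR$ be compact. Let $0<\varepsilon\le1/10$ be so small that the closed $\varepsilon$-neighbourhood of $K$ lies in $\cR$. There are $\theta\in(0,\varepsilon]$ and $L\ge2$ with the following properties. Let $(u_i)$ be a \emph{chain}, that is, a sequence in $K\subset T^1X$ whose consecutive pairs are $\theta$-aligned and have length at least $L$. Put $p_i=\pi u_i$.
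\begin{enumerate}
\item For $i<j$, the pair $(u_i,u_j)$ is $2\theta$-aligned. The segment $[p_i,p_j]$ has tangent vectors within $\varepsilon$ of $u_{i+1},\dots,u_{j-1}$, in this order.
\item If the chain is indexed by $\mathbb Z$, there are a regular geodesic $c$ and increasing times $s_i$ with $d(\dot c(s_i),u_i)\le\varepsilon$. If in addition $u_{i+m}=\gamma u_i$ for all $i$, with $m\ge1$ and $\gamma\in\Gamma$, then $c$ is an axis of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and the compactness of $K$, there are $\theta\le\varepsilon$ and $L\ge2$ with the following property. If $u\in K$, and $y,z$ are at distance at least $L$ from $\pi u$ with $\angle(-u,y)\le2\theta$ and $\angle(u,z)\le2\theta$, then $[y,z]$ has a tangent vector within $\varepsilon$ of $u$. Increase $L$ so that $\varepsilon/L\le\sin\theta$.

We prove (1), together with $d(p_i,p_j)\ge L$, by induction on $j-i$. For $i<l<j$, the induction hypothesis allows us to apply the above property to $u=u_l$, $y=p_i$ and $z=p_j$. The choices $l=i+1$ and $l=j-1$, together with \eqref{eq:angle}, show that $(u_i,u_j)$ is $2\theta$-aligned. They also give $d(p_i,p_j)\ge d(p_i,p_{j-1})+L-2\varepsilon$. This yields the lower bound on the distance and, since $L>4\varepsilon$, the claim about the order.

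For (2), take a limit $c$ of the segments $[p_{-j},p_j]$. It is regular by the choice of $\varepsilon$. In the periodic case $\gamma c$ is parallel to $c$ by convexity, so it is a translate of $c$ in time.
\end{proof}

\subsection{Regular vectors in horospheres}\label{sec:horospheres}

For $v\in T^1X$ put
\[
 r(v)=\inf\{d(\pi v,y)\colon V(y,v^+)\in\cR\}.
\]
This function is $\Gamma$-invariant, finite by (R2), and upper semicontinuous because $\cR$ is open. Hence it is bounded. Condition \eqref{eq:D} says that $r\equiv0$. We call $\mu\in\cM$ \emph{accessible} if $r(v)=r(-v)=0$ for $\mu$-almost every $v$. Every measure in $\cM(\cR)$ is accessible, and under \eqref{eq:D} so is every invariant measure.

The continuity of $V$ and a finite covering give the following statement.

\begin{lemma}\label{lem:compact}
Let $A\subset T^1M$ be compact, and suppose that $r<R$ on $A$. There is a compact set $K\subset\cR$ such that, for every lift $v$ of a vector of $A$, some $w\in K$ satisfies $w^+=v^+$ and $d(\pi v,\pi w)<R$.
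\end{lemma}

We now describe what happens when \eqref{eq:D} fails. Fix $\xi\in\partial X$ and write $F_y=F(V(y,\xi))$. We say that $V(x,\xi)$ is \emph{typical of rank $k$} if $V(y,\xi)$ has rank $k$ for all $y$ near $x$, and $F_y\to F_x$ as $y\to x$. The first item below is the nullity argument of \cite{BBE}, carried out among the vectors pointing to $\xi$.

\begin{lemma}\label{lem:foliation}
Suppose that $V(y,\xi)$ has rank $k\ge2$ for all $y$ in a nonempty open set $O\subset X$.
\begin{enumerate}
\item For every $y\in O$ we have $\dim F_y=k$ and $y\in\inte F_y$.
\item The vector $V(x,\xi)$ is typical for a dense set of $x\in O$.
\item If $x\in O$, $V(x,\xi)$ is typical and $z_j\to z\in\inte F_x$, then $F_{z_j}\to F_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E_y\subset T_yX$ consist of the initial values of the parallel Jacobi fields along the geodesic of $V(y,\xi)$. It contains $\exp_y^{-1}F_y$. Its dimension is constant on $O$, so it depends continuously on $y\in O$. By Peano's theorem, each $Y\in E_y$ is the initial velocity of a $C^1$ curve $\sigma$ tangent to $E$.

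The field $V(\cdot,\xi)$ is $C^1$ \cite{HI}. The variation field of the geodesics generated by $V(\sigma(s),\xi)$ is the Jacobi field with initial value $\sigma'(s)$ that is bounded for positive time. By uniqueness, it is the parallel one, and its norm is constant. These geodesics are therefore parallel, and $\sigma$ lies in $F_y$. Thus $\exp_y^{-1}F_y$ spans $E_y$ and lies in no half of it.

(2) Limits of parallel vectors at bounded distance are parallel. So $y\mapsto d(q,F_y)$ is lower semicontinuous for each $q$, and hence continuous at the points of a residual set. Intersect these sets over a countable dense set of points $q$.

(3) Let $N$ be the image under $\exp_x$ of a small ball in $E_x^\perp$. For distinct $y,y'\in N$, the segment $[y,y']$ is almost orthogonal to $E_y$. Hence $y'\notin F_y$, and $F_y\cap F_{y'}=\emptyset$.

Write $z=\exp_xY_0$. We claim that $\exp_yY\in F_y$ for all $(y,Y)$ close to $(x,Y_0)$ in the bundle $E|_N$. Otherwise there are $(y_j,Y_j)\to(x,Y_0)$ such that the segment $s\mapsto\exp_{y_j}(sY_j)$, $0\le s\le1$, leaves $F_{y_j}$. It does so through a point of $\partial F_{y_j}$. These points accumulate on $[x,z]\subset\inte F_x$, contrary to \eqref{eq:boundary}.

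Consequently $(y,Y)\mapsto\exp_yY$ is continuous and injective near $(x,Y_0)$. Since $E|_N$ has the dimension of $X$, this map is open there by invariance of domain. For large $j$ we thus have $F_{z_j}=F_{y_j}$ with $y_j\to x$.
\end{proof}

Let $v$ be typical of rank $k\ge2$ and put $C_0=C(v)$. A \emph{$C_0$-chart} is a pair $(\zeta,\Psi)$, where $\zeta\in\partial X$ and $\Psi\colon X\to C_0$ is $1$-Lipschitz, such that:
\begin{itemize}
\item $\Psi$ is constant on each geodesic ending at $\zeta$;
\item if $\Psi(y)\in\inte C_0$, there is an isometric embedding $C_0\to C(V(y,\zeta))$ sending $\Psi(y)$ to $y$.
\end{itemize}
In particular, $V(y,\zeta)$ has rank at least $k$ whenever $\Psi(y)\in\inte C_0$.

\begin{lemma}\label{lem:chart}
There is a $C_0$-chart $(\zeta,\Psi)$ with $\Psi$ surjective.
\end{lemma}

\begin{proof}
Let $\xi=v^+$, and let $B$ be the closed horoball centred at $\xi$ with $\pi v\in\partial B$. The nearest point projection $\mathrm{pr}_B$ is $1$-Lipschitz, and outside $B$ it follows the geodesics ending at $\xi$. Choose $t_j\to\infty$ and $\gamma_j\in\Gamma$ such that the points $\gamma_jc_v(-t_j)$ stay bounded. Put $\Psi_j=\mathrm{pr}_B\circ\gamma_j^{-1}$. Along a subsequence, $\gamma_j\xi\to\zeta$ and $\Psi_j\to\Psi$ locally uniformly. The limit is $1$-Lipschitz and constant on the geodesics ending at $\zeta$.

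Fix $y\in X$. By convexity, the ray from $\gamma_j^{-1}y$ to $\xi$ stays within a distance of $c_v([-t_j,\infty))$ that is bounded independently of $j$. It meets $\partial B$ at $\Psi_j(y)$. In the limit, the geodesic of $V(\Psi(y),\xi)$ is parallel to $c_v$, so $\Psi(y)\in C_0$.

Given $q\in C_0$, let $y_j=\gamma_jc_{V(q,\xi)}(-t_j)$. These points stay bounded and $\Psi_j(y_j)=q$. Hence $\Psi$ is onto.

Suppose that $\Psi(y)\in\inte C_0$. By Lemma~\ref{lem:foliation}(3), the cross-sections $C(V(\Psi_j(y),\xi))$ converge to $C_0$. Flowing backwards and applying $\gamma_j$ maps them isometrically onto $C(V(y,\gamma_j\xi))$, and sends $\Psi_j(y)$ to $y$. A subsequence of these isometries converges to the required embedding.
\end{proof}

\begin{proposition}\label{prop:D}
Condition \eqref{eq:D} holds if the union of the flat strips has empty interior in $X$. It also holds if every flat strip lies in a flat plane, and in particular if the metric is real analytic.
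\end{proposition}

\begin{proof}
Suppose that \eqref{eq:D} fails. Then $V(\cdot,\xi)$ has higher rank on some nonempty open set, for some $\xi$. The subset $O$ on which this rank is minimal is open. By Lemma~\ref{lem:foliation}(1), $O$ is covered by flat strips, which proves the first claim.

Take a typical vector $v$ over $O$. If every flat strip lies in a flat plane, then all segments of $C_0=C(v)$ extend within $C_0$, so $\partial C_0=\emptyset$. Lemma~\ref{lem:chart} then gives $\zeta$ such that $V(y,\zeta)\in\cH$ for all $y\in X$. This contradicts (R2).

Finally, for an analytic metric, the image under the exponential map of a tangent plane to a flat strip is flat and totally geodesic, by analytic continuation.
\end{proof}

\section{Pressure}\label{sec:pressure}

Throughout this section $\varphi$ is continuous. For $\mu\in\cM$ we put
\[
 q(\mu)=h(\mu)+\int\varphi\,d\mu .
\]
By the ergodic decomposition, $P_\cM(\varphi)$ and $P_{\cM(\cR)}(\varphi)$ are suprema of $q$ over ergodic measures.

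\subsection{Entropy and orbit counting}

A \emph{$(T,\varepsilon)$-ball} is a ball of radius $\varepsilon$ for the distance $\max_{0\le t\le T}d(g^tv,g^tw)$ on $T^1M$. We use Katok's entropy formula \cite[Theorem 1.1]{Ka}, applied to an ergodic time-$s$ map of the flow. If $\mu$ is ergodic and $\eta,\kappa>0$, it provides $\varepsilon>0$ such that, for all large $T$, at least $e^{T(h(\mu)-\eta)}$ such balls are needed to cover a set of measure at least $\kappa$.

\begin{lemma}\label{lem:count}
Let $\mu$ be ergodic, $x\in X$ and $\eta,\kappa,R>0$. The following holds for all large $T$. Let $S\subset\Gamma$ and $\mu(B)\ge\kappa$. Suppose that each vector of $B$ has a lift $v$ with $d(c_v(0),x)\le R$ and $d(c_v(T),\gamma x)\le R$ for some $\gamma\in S$. Then $\#S\ge e^{T(h(\mu)-2\eta)}$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from Katok's formula. By convexity, there is $\varepsilon'>0$, independent of $T\ge1$, such that two segments of length $T$ whose ends are $\varepsilon'$-close lie in one $(T,\varepsilon)$-ball. Cover the closed $R$-ball about $x$ by $N$ sets of diameter less than $\varepsilon'$. Then $B$ is covered by $N^2\#S$ of the $(T,\varepsilon)$-balls.
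\end{proof}

\subsection{Critical exponent of Poincar\'e series}

The critical exponent at $x$ is
\[
 \delta_{\Gamma,\varphi,x}=\limsup_{n\to\infty}\frac1n\log\sum_{\gamma\in\Gamma,\ n-1\le d(x,\gamma x)<n}e^{\int_x^{\gamma x}\varphi}.
\]
We first compare it with the pressure for suitable base points. For a formula in which one averages over both endpoints, see Paternain \cite{Pa}.

\begin{proposition}\label{prop:delta}
If $\mu$ is ergodic and $x$ is the footpoint of a vector in its support, then $\delta_{\Gamma,\varphi,x}\ge q(\mu)$.
\end{proposition}

\begin{proof}
Given $\eta>0$, take $R$ from Lemma~\ref{lem:integrals}(1). Choose a set $A\subset T^1M$ of positive measure, with footpoints within $R$ of the projection of $x$, on which the Birkhoff averages of $\varphi$ converge uniformly to $\int\varphi\,d\mu$. By ergodicity, $\mu(A\cap g^{-T}A)\ge\mu(A)^2/2$ for arbitrarily large $T$.

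Each vector of $A\cap g^{-T}A$ lifts to a segment of length $T$ with ends within $R$ of $x$ and of some $\gamma x$. For large $T$, the elements $\gamma$ so obtained satisfy
\[
 |d(x,\gamma x)-T|\le2R,\qquad\int_x^{\gamma x}\varphi\ge T\Big(\int\varphi\,d\mu-2\eta\Big).
\]
By Lemma~\ref{lem:count} there are at least $e^{T(h(\mu)-2\eta)}$ of them. Hence $\delta_{\Gamma,\varphi,x}\ge q(\mu)-4\eta$.
\end{proof}

For the rest of this section, fix any $x\in X$ and a regular vector $u$ at $x$. Define
\begin{gather*}
 \Gamma(\theta,T)=\{\gamma\in\Gamma\colon(u,\gamma u)\text{ is $\theta$-aligned and }|d(x,\gamma x)-T|\le\theta\},\\
 \Sigma(\theta,T)=\sum_{\gamma\in\Gamma(\theta,T)}e^{\int_x^{\gamma x}\varphi}.
\end{gather*}
The elements of these sets can be concatenated by Lemma~\ref{lem:chain}. The following proposition is the main estimate.

\begin{proposition}\label{prop:key}
Let $\mu$ be ergodic. Suppose that $\mu$ is accessible or that $\varphi$ is balanced. Then for every $\theta_0>0$,
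\[
 \liminf_{T\to\infty}\frac1T\log\Sigma(\theta_0,T)\ge q(\mu).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. If $\mu$ is accessible, take $R$ from Lemma~\ref{lem:integrals}(1). Otherwise take $R>\sup r$. In both cases $r(v)<R$ and $r(-v)<R$ almost everywhere, and \eqref{eq:integrals} holds for long segments.

Choose a compact set $A$ with $\mu(A)>3/4$ on which these two bounds hold and the Birkhoff averages of $\varphi$ converge uniformly to $\int\varphi\,d\mu$. Apply Lemma~\ref{lem:compact} to $A\cup(-A)$, and enlarge the resulting set $K$ so that $K=-K$ and $u\in K$. Choose $\varepsilon\le\theta_0/6$ so small that Lemma~\ref{lem:chain} applies to $K$ and Lemma~\ref{lem:integrals}(1) holds with $\varepsilon$ in place of $R$. Let $\theta,L$ be given by Lemma~\ref{lem:chain}, and $\tau\ge L+1$ by Lemma~\ref{lem:connect}.

Let $T$ be large and put $T'=T-2\tau-2R$. The set $B=A\cap g^{-T'}A$ has measure at least $1/2$. For a lift $v$ of one of its vectors, there are $w,w'\in K$ with
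\[
 w^+=v^+,\quad(w')^-=v^-,\quad d(\pi w,c_v(0))<R,\quad d(\pi w',c_v(T'))<R .
\]
By convexity, the ray of $w$ passes within $2R$ of $\pi w'$, and the ray of $-w'$ passes within $2R$ of $\pi w$. By \eqref{eq:angle}, the pair $(w,w')$ is $\theta$-aligned once $T$ is large. Its length $\ell$ is within $2R$ of $T'$, so
\[
 t=T-\tau-\ell\in[\tau,\tau+4R].
\]

Now use Lemma~\ref{lem:connect} twice. First, replace $v,w,w'$ by their images under an element of $\Gamma$, so that $(u,w)$ is $\theta$-aligned with length within $\theta$ of $\tau$. Second, choose $\gamma$ so that $(w',\gamma u)$ is $\theta$-aligned with length within $\theta$ of $t$. Then $u,w,w',\gamma u$ is a chain. By Lemma~\ref{lem:chain}, the pair $(u,\gamma u)$ is $2\theta$-aligned, and $[x,\gamma x]$ passes within $\varepsilon$ of $\pi w$ and then of $\pi w'$. Therefore $|d(x,\gamma x)-T|\le2\theta+4\varepsilon$, and $\gamma\in\Gamma(\theta_0,T)$.

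Split $[x,\gamma x]$ at these two passages. The outer pieces have bounded length. Compare the middle piece with $[\pi w,\pi w']$, and the latter with $c_v([0,T'])$, using \eqref{eq:integrals} each time. For large $T$ we obtain
\[
 \int_x^{\gamma x}\varphi\ge T\Big(\int\varphi\,d\mu-4\eta\Big).
\]
The points $c_v(0)$ and $c_v(T')$ lie within a distance of $x$ and $\gamma x$, respectively, that is bounded independently of $T$ and $v$. By Lemma~\ref{lem:count}, the construction yields at least $e^{T'(h(\mu)-2\eta)}$ distinct elements $\gamma$. The lower limit is thus at least $q(\mu)-6\eta$.
\end{proof}

\subsection{Gurevich pressure}

For a periodic orbit $\beta$, let $\ell(\beta)$ be its least period, $\nu_\beta$ the length measure on it, and $\widehat\nu_\beta=\nu_\beta/\ell(\beta)$. Let $\Pi_\cR(T-1,T)$ be the set of regular periodic orbits with $T-1\le\ell(\beta)<T$. Then
\[
 P_{Gur,\cR}(\varphi)=\limsup_{T\to\infty}\frac1T\log\sum_{\beta\in\Pi_\cR(T-1,T)}e^{\int\varphi\,d\nu_\beta}.
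\]
To define $P_{Gur}(\varphi)$, one adds to the sum one representative of each free homotopy class of primitive higher rank periodic orbits with period in the same interval.

In the next two proofs we fix $\eta\in(0,1/4)$. We choose $\varepsilon\le1/100$, smaller than half the injectivity radius of $M$, such that Lemma~\ref{lem:chain} applies to $K=\Gamma u$ and Lemma~\ref{lem:integrals}(1) holds with $R=\varepsilon$. Let $\theta,L$ be the constants of Lemma~\ref{lem:chain}. If $\gamma_i\in\Gamma(\theta,T_i)$ with $T_i\ge L+1$, then the vectors $\gamma_1\cdots\gamma_iu$ form a chain. The letter $N$ denotes constants that depend only on $M$.

\begin{proposition}\label{prop:gur}
Under the hypotheses of Proposition~\ref{prop:key},
\[
 \liminf_{T\to\infty}\frac1T\log\sum_{\beta\in\Pi_\cR(T-1,T)}e^{\int\varphi\,d\nu_\beta}\ge q(\mu).
\]
\end{proposition}

\begin{proof}
Let $T$ be large, $T_1=(1-\eta)T-1/2$ and $T_2=\eta T$. Take $\gamma\in\Gamma(\theta,T_1)$ and $\gamma'\in\Gamma(\theta,T_2)$. By Lemma~\ref{lem:chain}(2), the element $\gamma\gamma'$ has a regular axis $c$ which passes successively within $\varepsilon$ of $x$, $\gamma x$ and $\gamma\gamma'x$. Its translation length $\ell$ is within $2\theta+6\varepsilon$ of $T-1/2$, so $T-1<\ell<T$.

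We claim that, for each $\gamma$, we can choose $\gamma'$ so that $\ell$ is the least period of the projected orbit. If the least period is $\ell/m$ with $m\ge2$, then $\gamma\gamma'=\gamma_0^m$, where $\gamma_0$ translates $c$ by $\ell/m\le T/2$. The point $\gamma_0x$ then lies within $2\varepsilon$ of $[x,\gamma x]$. Given $\gamma$, this leaves at most $NT$ choices of $\gamma_0$. There are also at most $NT$ choices of $m$. So at most $N^2T^2$ elements $\gamma'$ are unsuitable. On the other hand, $\#\Gamma(\theta,T_2)$ grows exponentially, by Proposition~\ref{prop:key} applied to the zero potential and an ergodic measure of positive entropy. This proves the claim.

We have thus assigned to each $\gamma\in\Gamma(\theta,T_1)$ an orbit $\beta\in\Pi_\cR(T-1,T)$. By \eqref{eq:integrals},
\[
 \int\varphi\,d\nu_\beta\ge\int_x^{\gamma x}\varphi-\eta T(1+2\|\varphi\|_\infty).
\]
A given $\beta$ has at most $NT$ lifts passing within distance $1$ of $x$. For each of them, at most $NT$ points $\gamma x$ lie within $1$ of the lift and within $T$ of $x$. The assignment is therefore at most $N^2T^2$-to-one. By Proposition~\ref{prop:key}, the lower limit is at least $(1-\eta)q(\mu)-\eta(1+2\|\varphi\|_\infty)$. Let $\eta\to0$.
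\end{proof}

\subsection{Pressure on hyperbolic sets}

For a compact invariant set $\Lambda$, the pressure $P_{top}(\varphi,\Lambda)$ is the growth rate of the largest sums $\sum_{v\in E}\exp\int_0^t\varphi(g^sv)\,ds$ over $(t,\varepsilon)$-separated sets $E\subset\Lambda$, in the limit $\varepsilon\to0$. This growth rate does not decrease as $\varepsilon$ decreases.

\begin{proposition}\label{prop:hyp}
Under the hypotheses of Proposition~\ref{prop:key}, $P_{hyp}(\varphi)\ge q(\mu)$.
\end{proposition}

\begin{proof}
Fix $T\ge L+1$. Let $\Lambda\subset T^1M$ consist of the vectors all of whose orbit segments of length $T+1$ meet the closed $\varepsilon$-ball about $u$. This is a compact invariant subset of $\cR$.

Extend a word $\omega=(\gamma_1,\dots,\gamma_m)\in\Gamma(\theta,T)^m$ periodically. Lemma~\ref{lem:chain}(2) gives a geodesic $c_\omega$ and times $s_i$, with $s_0=0$, at which $\dot c_\omega$ is $\varepsilon$-close to $\gamma_1\cdots\gamma_iu$. The gaps $s_{i+1}-s_i$ lie in $[T-1,T+1]$, so $v_\omega=\dot c_\omega(0)$ projects into $\Lambda$. With $t=m(T+1)$, inequality \eqref{eq:integrals} gives
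\[
 \int_0^t\varphi(g^sv_\omega)\,ds\ge\sum_{i=1}^m\int_x^{\gamma_ix}\varphi-\eta t-2m\|\varphi\|_\infty .
\]

Suppose that $v_{\omega'}$ and $v_\omega$ are not $(t,\varepsilon)$-separated in $T^1M$. The two geodesics start within $2\varepsilon$ of each other in $X$. By the choice of $\varepsilon$, they remain $\varepsilon$-close in $X$ up to time $t$. Each point $\gamma'_1\cdots\gamma'_ix$, $1\le i\le m$, therefore lies within $1$ of $c_\omega$. Its distance from the preceding point belongs to $[T-1,T+1]$. This leaves at most $N$ choices at each step, and at most $N^m$ words $\omega'$ for a given $\omega$.

Selecting words greedily in order of decreasing weight, we obtain a $(t,\varepsilon)$-separated set that carries at least the fraction $N^{-m}$ of the total weight. As $m\to\infty$, this gives
\[
 P_{top}(\varphi,\Lambda)\ge\frac{\log\Sigma(\theta,T)-\log N-2\|\varphi\|_\infty}{T+1}-\eta .
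\]
Let $T\to\infty$, use Proposition~\ref{prop:key}, and let $\eta\to0$.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose that the points at which all sectional curvatures are negative are dense in $M$. Then \eqref{eq:D} holds by Proposition~\ref{prop:D}, whatever flats $M$ may contain.
\end{example}

\begin{example}
On a surface, the interior of a flat strip is an open set on which $V(\cdot,\xi)$ has higher rank, for $\xi$ an end of the strip. With Proposition~\ref{prop:D}, this shows that \eqref{eq:D} holds if and only if there is no flat strip. So flat strips, as in the example of \cite{GS}, are the only obstruction to the equality of all pressures on surfaces.
\end{example}

\begin{example}
Take a closed hyperbolic manifold with an embedded two-sided totally geodesic hypersurface $S$. Replace a collar of $S$ by a warped product $ds^2+f(s)^2g_S$, where $f\ge1$ is convex, equals $1$ on an interval $I$, and agrees with translates of $\cosh$ near the ends. The curvature is nonpositive and $\Gamma$ is unchanged. The product $S\times I$ violates \eqref{eq:D}. By Theorem~\ref{thm:converse}, some smooth potential has $P_{Gur,\cR}(\varphi)<P_{top}(\varphi)$. All pressures still coincide for the potentials that are constant on $\cH$, although $\cH$ has positive entropy when $\dim M\ge3$.
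\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:delta} gives $\delta_{\Gamma,\varphi}\ge P_\cM(\varphi)$, so the last inequality in \eqref{eq:GS} is an equality. Every ergodic measure in $\cM(\cR)$ is accessible. Propositions~\ref{prop:gur} and~\ref{prop:hyp} therefore show that $P_{\cM(\cR)}(\varphi)$ is at most $P_{Gur,\cR}(\varphi)$ and at most $P_{hyp}(\varphi)$. The variational principle on each compact invariant set $\Lambda\subset\cR$ gives $P_{hyp}(\varphi)\le P_{\cM(\cR)}(\varphi)$. This proves \eqref{eq:chain}.

The sufficient conditions for \eqref{eq:D} are those of Proposition~\ref{prop:D}. In cases (a) and (b), Propositions~\ref{prop:key}, \ref{prop:gur} and~\ref{prop:hyp} apply to every ergodic measure and every $x\in X$. Hence $P_{hyp}(\varphi)\ge P_\cM(\varphi)$, and the lower limits of the expressions defining $P_{Gur,\cR}$ and $P_{Gur}$ are at least $P_\cM(\varphi)$. The same holds for $\delta_{\Gamma,\varphi,x}$, because the $n$-th sum in its definition is at least $\Sigma(1/4,n-1/2)$. By \eqref{eq:GS}, the corresponding upper limits are at most $P_\cM(\varphi)$. \qed

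\section{Equilibrium states and periodic measures}\label{sec:equilibrium}

\begin{remark}
Assume (a) or (b) of Theorem~\ref{thm:main}, and consider the measures
\[
 \frac{\sum_{\beta\in\Pi_\cR(T-1,T)}e^{\int\varphi\,d\nu_\beta}\,\widehat\nu_\beta}{\sum_{\beta\in\Pi_\cR(T-1,T)}e^{\int\varphi\,d\nu_\beta}} .
\]
The growth rate of the denominator is a true limit, equal to $P_{top}(\varphi)$. By the standard argument recalled in \cite[Section 2.3]{BCFT}, every accumulation point of these measures as $T\to\infty$ is an equilibrium state. If the equilibrium state is unique, the regular periodic orbits equidistribute towards it, even when it is carried by $\cH$.
\end{remark}

\begin{proof}[Proof of the implications $(1)\Rightarrow\dots\Rightarrow(5)$ in Theorem~\ref{thm:converse}]
The first is Theorem~\ref{thm:main}, and only $(3)\Rightarrow(4)$ remains to be proved. Let $\mathcal P$ be the closure of the set of measures $\widehat\nu_\beta$ with $\beta$ regular. For smooth $\varphi$ and $t>0$, property (3) gives
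\[
 t\max_{\mu\in\cM}\int\varphi\,d\mu\le P_{top}(t\varphi)=P_{Gur,\cR}(t\varphi)\le h+t\max_{\nu\in\mathcal P}\int\varphi\,d\nu .
\]
Letting $t\to\infty$, we see that the two maxima agree. By the Hahn--Banach theorem, $\cM$ is the closed convex hull of $\mathcal P$.

It remains to check that $\mathcal P$ is convex, which is done as in \cite{CS2}. Take two regular periodic orbits, let $K$ be their union, and fix a small $\varepsilon$. Form a periodic chain which makes $n_1$ turns along the first orbit and $n_2$ turns along the second, with two transitions of bounded length provided by Lemma~\ref{lem:connect}. By Lemma~\ref{lem:chain}, a regular periodic orbit shadows this chain. Let $n_1,n_2\to\infty$ with a prescribed limiting ratio, and then let $\varepsilon\to0$. By Lemma~\ref{lem:integrals}(1), the resulting measures approach any given convex combination of the two periodic measures.
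\end{proof}

\section{Necessity of the density condition}\label{sec:necessity}

In this section $X$ contains no flat plane and \eqref{eq:D} fails. By a theorem of Eberlein \cite{Eb}, $X$ satisfies the uniform visibility axiom. Thus any two distinct points of $\partial X$ are joined by a geodesic. Moreover, there is $\Delta>0$ such that a geodesic joining $y,z\in X\cup\partial X$ passes within $\Delta$ of every point from which $y$ and $z$ are seen at an angle of at least $\pi/2$. In particular, every cross-section has diameter at most $\Delta$.

We shall find a set near which no regular orbit can spend most of its time.

\begin{proposition}\label{prop:gap}
There are a nonempty compact invariant set $Z\subset T^1M$, an open set $W\supset Z$ and $\lambda<1$ such that $\nu(W)\le\lambda$ for all $\nu\in\cM(\cR)$.
\end{proposition}

The set $Z$ consists of geodesics lying deep inside cross-sections of almost maximal volume. A regular orbit close to $Z$ has to drift out of such a cross-section in backward time, and it can only do so slowly. Maximality of the volume prevents it from being close to $Z$ during a definite part of this drift.

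\subsection{Cross-sections of almost maximal volume}

Let $k$ be the largest integer such that, for some $\xi$, the field $V(\cdot,\xi)$ has rank at least $k$ on a nonempty open set. Then $k\ge2$. By maximality, any open set with this property contains a nonempty open subset on which the rank equals $k$. By Lemma~\ref{lem:foliation}, it carries typical vectors of rank $k$.

Let $\vol$ denote $(k-1)$-dimensional volume, and set
\[
 m^*=\sup\{\vol C(v)\colon v\text{ is typical of rank }k\}.
\]
This number is positive, and it is finite because diameters and curvature are bounded. The \emph{depth} of a point of a convex set $C$ is its distance to $\partial C$.

\begin{lemma}\label{lem:depth}
There is $a>0$ such that every cross-section of dimension $k-1$ and volume at least $m^*/2$ contains a point of depth at least $4a$.
\end{lemma}

\begin{proof}
Otherwise there are such cross-sections $C_j$ whose largest depths tend to $0$. After translating by $\Gamma$ and passing to a subsequence, they converge to a compact convex set $C$. Choose convergent points $p_j\in C_j$. Each set $\exp_{p_j}^{-1}C_j$ lies in a $(k-1)$-dimensional subspace, and we may assume that these subspaces converge. It follows that $\dim C\le k-1$ and $\vol C\ge\limsup\vol C_j>0$. So $\dim C=k-1$. But every point of $C$ is a limit of points of $\partial C_j$, contrary to \eqref{eq:boundary}.
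\end{proof}

Let $\kappa$ be half the volume of the Euclidean $(k-1)$-ball of radius $a$. Fix the cross-section $C_0$ of a typical vector of rank $k$ such that
\[
 \vol C_0>\max\{m^*-\kappa,\ m^*/2\}.
\]
The set of $C_0$-charts is invariant under $\Gamma$. It is compact by the Arzel\`a--Ascoli theorem, since both defining properties pass to limits.

To a chart $(\zeta,\Psi)$ we associate the function
\[
 f(y)=d(\Psi(y),\partial C_0).
\]
It is $1$-Lipschitz and constant on the geodesics ending at $\zeta$. Where $f>0$, the vector $V(y,\zeta)$ has rank at least $k$. Letting the chart vary, define
\[
 Z=\{V(y,\zeta)\colon f(y)\ge4a\},\qquad Z'=\{V(y,\zeta)\colon a\le f(y)\le2a\}.
\]
These sets project to compact invariant subsets of $T^1M$. By Lemmas~\ref{lem:chart} and~\ref{lem:depth}, $Z\ne\emptyset$.

\begin{lemma}\label{lem:disjoint}
The sets $Z$ and $Z'$ are disjoint.
\end{lemma}

\begin{proof}
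Otherwise there are two charts with the same $\zeta$ whose functions satisfy $f_1>7a/2$ and $0<f_2<5a/2$ on a nonempty open set. This set contains a point $y$ such that $V(y,\zeta)$ is typical of rank $k$. The cross-section $C=C(V(y,\zeta))$ has dimension $k-1$. It contains two isometric copies $C_1,C_2$ of $C_0$, in which $y$ has depth $f_1(y)$ and $f_2(y)$ respectively.

Choose $q\in\partial C_2$ with $d(y,q)<5a/2$. Since $C_1$ and $C$ have the same dimension, $q$ belongs to $C_1$ and has depth greater than $a$ in it. So $C$ contains the image under $\exp_q$ of the ball of radius $a$ in $T_qC$. An open half of this ball is disjoint from $\exp_q^{-1}C_2$. In nonpositive curvature the exponential map does not decrease volume. Therefore
\[
 \vol C\ge\vol C_2+\kappa>m^*,
\]
which is impossible.
\end{proof}

\subsection{Slow drift of regular orbits}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
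For $0<\delta<\pi/2$, again letting the chart vary, put
\begin{align*}
 U&=\{w\colon f(\pi w)>3a,\ \angle(w,\zeta)<\delta\},\\
 U'&=\{w\colon a\le f(\pi w)\le2a,\ \angle(w,\zeta)\le\delta\}.
\end{align*}
The set $U$ is open and contains $Z$. The set $U'$ is compact and shrinks to $Z'$ as $\delta\to0$. By Lemma~\ref{lem:disjoint}, we can fix $\delta$ so that $U'\cap Z=\emptyset$. Let $W=U\setminus U'$.

Let $w\in U$ be regular and backward recurrent, and take a chart that exhibits it as an element of $U$. For $s\ge0$ set
\[
 \psi(s)=f(c_w(-s)),\qquad\alpha(s)=\angle(g^{-s}w,\zeta).
\]
We make three observations.

First, the Busemann function of $\zeta$ is convex along $c_w$, so $\alpha$ is nonincreasing. Hence $\alpha(s)<\delta$ for all $s\ge0$.

Second, $c_w(-s)$ and $\zeta$ are seen from $\pi w$ at an angle greater than $\pi/2$. The ray from $c_w(-s)$ to $\zeta$ therefore passes within $\Delta$ of $\pi w$, and \eqref{eq:angle} gives $\sin\alpha(s)\le\Delta/s$. As $f$ is $1$-Lipschitz and constant in the direction of $\zeta$, we obtain
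\begin{equation}\label{eq:drift}
 |\psi'(s)|\le\sin\alpha(s)\le\Delta/s\qquad\text{for almost every }s>0 .
\end{equation}

Third, there is a geodesic from $w^-$ to $\zeta$. By (R3) applied to $-w$, it is regular, and its distance from $c_w(-s)$ tends to $0$. The function $f$ vanishes on it, since it is regular and ends at $\zeta$. Hence $\psi(s)\to0$ as $s\to\infty$.

Now $\psi(0)>3a$. Let $s_2$ be the first time at which $\psi=a$, and let $s_1$ be the last earlier time at which $\psi=2a$. By the first observation, $g^{-s}w\in U'$ for $s_1\le s\le s_2$. By \eqref{eq:drift}, $a\le\Delta\log(s_2/s_1)$. Fixing $0<b<1-e^{-a/\Delta}$, we conclude that
\[
 \sup_{s>0}\frac1s\int_0^s\mathbf 1_{U'}(g^{-t}w)\,dt>b .
\]
If $\nu\in\cM(\cR)$, this applies to $\nu$-almost every $w\in U$. The maximal ergodic theorem gives $b\,\nu(U)\le\nu(U')$. Therefore $b\,\nu(W)\le1-\nu(W)$, and we can take $\lambda=1/(1+b)$.
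\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:converse}]
We must show that (5) fails. Take an invariant probability measure $\mu$ on $Z$, a measure $\nu\in\cM(\cR)$, and $0<s<1-\lambda$. The measure $(1-s)\mu+s\nu$ gives mass greater than $\lambda$ to the open set $W$, and positive mass to the open set $\cR$. The same is true of all nearby invariant measures. If one of them were ergodic, it would belong to $\cM(\cR)$, contradicting Proposition~\ref{prop:gap}.
\end{proof}

\begin{remark}
The proof exhibits potentials for which the pressures differ. Let $\chi\colon T^1M\to[0,1]$ be smooth, equal to $1$ on $Z$ and supported in $W$. For $t>h/(1-\lambda)$,
\[
 P_{Gur,\cR}(t\chi)\le h+\lambda t<t\le P_{top}(t\chi).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} A. Amroun, \emph{On the number of periodic geodesics in rank 1 surfaces}, arXiv:1606.07771.

\bibitem{Bal82} W. Ballmann, \emph{Axial isometries of manifolds of non-positive curvature}, Math. Ann. \textbf{259} (1982), 131--144.

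\bibitem{Bal95} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BBE} W. Ballmann, M. Brin and P. Eberlein, \emph{Structure of manifolds of nonpositive curvature. I}, Ann. of Math. \textbf{122} (1985), 171--203.

\bibitem{BCFT} K. Burns, V. Climenhaga, T. Fisher and D. J. Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. \textbf{28} (2018), 1209--1259.

\bibitem{BG} K. Burns and K. Gelfert, \emph{Lyapunov spectrum for geodesic flows of rank 1 surfaces}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1841--1872.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem{CS1} Y. Coud\`ene and B. Schapira, \emph{Counterexamples in nonpositive curvature}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 1095--1106.

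\bibitem{CS2} Y. Coud\`ene and B. Schapira, \emph{Generic measures for geodesic flows on nonpositively curved manifolds}, J. \'Ec. polytech. Math. \textbf{1} (2014), 387--408.

\bibitem{Eb} P. Eberlein, \emph{Geodesic flow in certain manifolds without conjugate points}, Trans. Amer. Math. Soc. \textbf{167} (1972), 151--170.

\bibitem{GS} K. Gelfert and B. Schapira, \emph{Pressures for geodesic flows of rank one manifolds}, Nonlinearity \textbf{27} (2014), 1575--1594.

\bibitem{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. \textbf{12} (1977), 481--491.

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{Kni} G. Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds}, Ann. of Math. \textbf{148} (1998), 291--314.

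\bibitem{Me} P. Mella, \emph{Genericity of ergodic measures on non-positively curved manifolds with flat strips}, arXiv:2509.04916.

\bibitem{Pa} G. P. Paternain, \emph{Topological pressure for geodesic flows}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 121--138.

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015).

\bibitem{Re} B. Reinold, \emph{Vectors of higher rank on a Hadamard manifold with compact quotient}, arXiv:math/0311025.

\bibitem{Wu} W. Wu, \emph{Patterson--Sullivan construction of equilibrium states and weighted counting in nonpositive curvature}, arXiv:2509.09924.

\end{thebibliography}

\end{document}
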